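\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\x{\mathbf x}
\newcommand\y{\mathbf y}
\newcommand\spinc{\mathfrak s}
\newcommand\spinct{\mathfrak t}
\newcommand\SpinC{\mathrm{Spin}^c}
\newcommand\Sym{\mathrm{Sym}}
\newcommand\Tors{\mathrm{Tors}}
\newcommand\nd{\mathrm{nd}}

\title[Tangles and cobordism maps]
{Tangles and the invariance of Heegaard Floer cobordism maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the maps on Heegaard Floer homology associated
to a four-dimensional cobordism are invariants, over the integers and up to
sign. The proof includes the naturality of the three-manifold groups. It
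replaces the analysis of loops of Heegaard moves by the fact that disjoint
spines of Heegaard splittings lie in a common larger spine.
\end{abstract}

\maketitle

\section{Introduction}

Ozsv\'ath and Szab\'o~\cite{OS4} associate to a cobordism a map between the
Floer homology groups of its ends, by composing maps for its handles. We
reprove their theorem that the composite is an invariant.
Sections~\ref{sec:Prelim} and~\ref{sec:Nat} identify the groups of different
Heegaard splittings canonically, Section~\ref{sec:Handles} treats handles,
and Section~\ref{sec:Base} removes the basepoint.

\subsection{The invariance theorem}
Three-manifolds and cobordisms are smooth, compact, connected and oriented.
Coefficients are in $\Z$.

\begin{theorem}[{\cite[Theorems 1.1 and 3.1]{OS4}}]\label{thm:Main}
Let $W$ be a cobordism between closed three-manifolds $Y_1$ and $Y_2$, and
let $\spinc\in\SpinC(W)$ restrict to $\spinct_i$ on $Y_i$. For
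$\circ\in\{-,\infty,+\}$, the maps
$$F^\circ_{W,\spinc}\colon \Lambda^*(H_1(W)/\Tors)\otimes
HF^\circ(Y_1,\spinct_1)\longrightarrow HF^\circ(Y_2,\spinct_2)$$
defined by a handle decomposition depend, up to one overall sign, only on
$(W,\spinc)$. They are $\Z[U]$-linear and natural under
orientation-preserving diffeomorphisms. Evaluated at $1\in\Lambda^0$, they
give a commutative diagram of long exact sequences
$$\begin{CD}
\cdots @>>> HF^-(Y_1,\spinct_1) @>>> HF^\infty(Y_1,\spinct_1) @>>> HF^+(Y_1,\spinct_1) @>>>\cdots\\
@. @VVV @VVV @VVV\\
\cdots @>>> HF^-(Y_2,\spinct_2) @>>> HF^\infty(Y_2,\spinct_2) @>>> HF^+(Y_2,\spinct_2) @>>>\cdots
\end{CD}$$
The same holds for $\widehat{HF}$ and its exact sequence, once the $Y_i$ are
given basepoints and $W$ a path joining them.
\end{theorem}

The path is not mentioned in~\cite{OS4}, but for $\widehat{HF}$ it cannot be
omitted \cite[Corollary E]{Zem}. We orient moduli spaces by Lie group Pin
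structures, following Abouzaid and Manolescu~\cite{AM}.
Remark~\ref{rmk:Signs} compares this with the convention of~\cite{OS4}.

\subsection{Earlier proofs}
The main difficulty is naturality: a loop of Heegaard moves must act
trivially. The argument in~\cite{OS4} does not cover all loops. Juh\'asz,
Thurston and Zemke~\cite{JTZ} filled this gap modulo two. They classified the
bifurcations of two-parameter families of gradients, reduced the resulting
loops to a short list, and computed the action of a new loop, the handleswap.
The integral naturality theorems of Gartner~\cite{Gar} and of~\cite{AM} rest
on the same classification. Using~\cite{JTZ}, Zemke~\cite{Zem} proved
Theorem~\ref{thm:Main} modulo two, obtaining independence of the path from a
theory of graph cobordisms. An integral version is announced in~\cite{AM}.

\subsection{The method}
Enlarge one handlebody of a Heegaard splitting by arcs drilled out of the
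other, so that the result is again a Heegaard splitting. The two Floer groups
are related by the formula
$$\Psi(x)=S(x)\cdot\Theta.$$
Here $S$ adds a tube for each arc, and $\Theta$ is the top generator for a
connected sum of copies of $S^1\times S^2$. No sequence of Heegaard moves is
chosen. These maps compose correctly, because a graded isomorphism must
preserve $\pm\Theta$. Disjoint systems of arcs have a common enlargement, and
naturality follows. The same formula gives the cancellation of a one-handle
against a two-handle. We need no two-parameter families, handleswaps or
graph cobordisms.

From topology we quote the classification of Heegaard splittings of
compression bodies and, as in~\cite{OS4}, the moves relating two handle
decompositions. From Floer theory we quote the facts in
Subsection~\ref{subsec:Facts}, their versions with two basepoints, and one
neck-stretching theorem. None of these depends on naturality or
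on~\cite{OS4}.

Several ideas are borrowed. The handle maps are those of~\cite{OS4}, and
Proposition~\ref{prop:Surface} follows~\cite{OS4} and \cite[\S9]{JTZ}.
Modulo two, Proposition~\ref{prop:Tubes} is due to Zemke \cite[\S8]{Zem}.
Formulas of the shape $S(x)\cdot\Theta$ appear for doubled diagrams
in~\cite{ZemDual} and for single stabilizations in~\cite{HHSZ}. Taking the
union of two spines is Lei's way of proving the Reidemeister--Singer
theorem~\cite{Lei}. Our contribution is to deduce naturality and invariance
from this formula.

\section{Preliminaries on holomorphic triangles}\label{sec:Prelim}

\subsection{Floer homology and products}\label{subsec:Facts}
Fix a closed oriented surface $\Sigma$ with a basepoint $z$. A handlebody $A$
bounded by $\Sigma$ is specified by a cut system $\alpha$ in $\Sigma-z$, which
is unique up to isotopies and handleslides in $\Sigma-z$. Two, three or four
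handlebodies determine manifolds $Y_{AB}$, $X_{ABC}$ and $X_{ABCD}$, with
$\partial X_{ABC}=-Y_{AB}-Y_{BC}+Y_{AC}$ \cite[\S\S7--8]{OS1}.

Give each torus $\mathbb T_\alpha$ a translation-invariant Pin structure.
This orients the moduli spaces of polygons compatibly with gluing, and the
choices involved affect only overall signs \cite[\S\S3--4]{AM}. The complex
$CF^-$ is free over $\Z[U]$, and the other three complexes are obtained from
it by tensor product. We write $HF$ for any of the four homology groups. The
maps constructed below come from $\Z[U]$-linear chain maps on $CF^-$ and
inverses of isomorphisms so induced. Hence they commute with both exact
sequences. \emph{Maps and equations are understood up to a sign, which is the
same for all elements and all four groups.}

A collection of cut systems is \emph{admissible} for a $\SpinC$ structure if
no non-zero, non-negative domain is a sum of periodic classes (elements of
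the groups $\pi_2(\x,\x)$ of its pairs) of total Maslov index zero. This is
the strong admissibility of~\cite{OS1}. We use the following facts from
\cite[\S\S8--11]{OS1}, with signs as in \cite[\S4]{AM}.

\begin{enumerate}
\item[(F1)] Given $\spinc\in\SpinC(X_{ABC})$, a triple can be isotoped to be
admissible. Counting triangles then gives a product
$HF(\alpha,\beta)\otimes HF^-(\beta,\gamma)\to HF(\alpha,\gamma)$, and
likewise with $HF^-$ on the left. It commutes with the continuation
isomorphisms for isotopies and changes of almost complex structure.
\item[(F2)] Suppose $H_2(Y_{AC})$ and $H_2(Y_{BD})$ map to zero in
$H_2(X_{ABCD},\partial X_{ABCD})$. Then for each $\SpinC$ structure on
$X_{ABCD}$ the quadruple can be made admissible, and
$(x\cdot y)\cdot w=x\cdot(y\cdot w)$.
\item[(F3)] If $Y_{BC}\cong\#^k(S^1\times S^2)$ with $k\geq0$, the highest
non-zero group of $HF^-(\beta,\gamma)$ in the torsion $\SpinC$ structure is
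$\Z$. Call its generator $\Theta$ or $\Theta_{B,C}$. If $\gamma$ is a small
Hamiltonian translate of $\beta$, or differs from it by a standard
handleslide, multiplication by $\Theta$ on either side is an isomorphism.
\end{enumerate}

We take $\Theta_{B,B}$ to have even degree. The hypothesis of (F2) holds when
two consecutive handlebodies agree, and hence for connected sums of such
quadruples. Every quadruple we use is of this kind.

\subsection{Pairs of handlebodies}
The next observation will be used twice.

\begin{lemma}\label{lem:Cone}
Let $\mathcal K$ be a simplicial complex in which every finite subcomplex can
be coned off by a further vertex. Suppose given a group at each vertex and an
isomorphism $\Phi_{uv}$ along each oriented edge, with
$\Phi_{vw}\Phi_{uv}=\Phi_{uw}$ whenever $u,v,w$ span a two-simplex. Then any
two vertices are joined by an edge path, and the composite along it depends
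only on its ends.
\end{lemma}

\begin{proof}
The complex $\mathcal K$ is connected and simply connected.
\end{proof}

\begin{prop}\label{prop:Surface}
The groups of the admissible diagrams for $(A,B)$ on $(\Sigma,z)$ are
canonically identified, compatibly with products. On the resulting group
$HF(A,B)$, multiplication by $\Theta_{B,B}$ is the identity, and so is the
action of a diffeomorphism of $\Sigma$ isotopic to the identity rel $z$.
\end{prop}

\begin{proof}
A relatively graded isomorphism takes $\Theta$ to $\Theta$. So (F1)--(F3) and
induction on the number of handleslides show that, for any cut systems of
$B$, multiplication by $\Theta_{\beta,\beta'}$ is an isomorphism and
$\Theta_{\beta,\beta'}\cdot\Theta_{\beta',\beta''}=\Theta_{\beta,\beta''}$.
Apply Lemma~\ref{lem:Cone} to the maps
$x\mapsto\Theta_{\alpha',\alpha}\cdot x\cdot\Theta_{\beta,\beta'}$, the
simplices being the jointly admissible sets of diagrams.

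Cone points come from winding \cite[\S5]{OS1}. To an admissible collection
containing $\beta$, add a cut system $\beta'$ for $B$, wound $n$ times in
both directions along dual curves. A non-negative sum of periodic classes of
index zero has the form $D+P$. Here $D$ is a sum of index zero for the old
collection, and $P$ is a $(\beta,\beta')$-periodic domain, with
$\beta'$-boundary $h$, say. Looking outside the winding annuli gives
$D\geq-c|h|$. So $|D|\leq c'|h|$ by admissibility, with constants independent
of $n$. Inside the annuli $P$ has a multiplicity at most $-(n-c)|h|$. For
large $n$ this forces $h=0$, and then $P=D=0$. One $n$ serves for finitely
many collections, and $\alpha'$ is added in the same way. Compatibility with
products follows from (F2).

For the last assertion, we may assume by fragmentation that the isotopy $f_t$
is supported in a small disk. Choose the curves to miss the disk, so that
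$f_1$ changes only the almost complex structure $J$. In the cylindrical
setting of~\cite{Lip}, push $J$ forward by $(p,s,t)\mapsto(f_t(p),s,t)$,
running the isotopy slowly. The result interpolates between $J$ and
$(f_1)_*J$, and its only strips of index zero are constant. So $(f_1)_*$ is a
continuation map.
\end{proof}

\begin{lemma}\label{lem:HOne}
Let $h_1,h_2,h_3$ be first homology classes of $Y_{AB},Y_{BC},Y_{AC}$ such
that $h_1+h_2-h_3$ is torsion in $H_1(X_{ABC})$. Then
$$h_3(x\cdot y)=(h_1x)\cdot y+(-1)^{|x|}x\cdot(h_2y).$$
\end{lemma}

\begin{proof}
The class $h_i$ acts by counting strips with an additive weight $w_i$, which
on periodic classes is intersection with $h_i$. The triangles in our
$\SpinC$ structure are obtained from a fixed one $\psi_0$ by splicing strips
$\phi_i$ at the corners. Set
$w(\psi_0+\phi_1+\phi_2+\phi_3)=\sum w_i(\phi_i)$. Two expressions for one
triangle differ by a class in $H_2(\partial X_{ABC})$ which bounds in
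$X_{ABC}$, and which therefore has intersection zero with $h_1+h_2-h_3$. So
$w$ is well defined. Now count the ends of the one-dimensional moduli spaces
of triangles with weight $w$.
\end{proof}

In particular $\Lambda^*(H_1(Y_{AB})/\Tors)$ acts on $HF(A,B)$.

\subsection{Tubes}
Let $\Sigma^T$ be obtained from $\Sigma$ by attaching a set $T$ of tubes,
with feet away from $z$. Adding their meridians to a cut system for $A$
defines a handlebody $A^T$. The manifold $Y_{A^TB^T}$ results from attaching
four-dimensional one-handles to $Y_{AB}$, and we extend $\SpinC$ structures
over these handles.

\begin{prop}\label{prop:Tubes}
There are maps $S_T\colon HF(A,B)\to HF(A^T,B^T)$, natural under
diffeomorphisms, with the following properties.
\begin{enumerate}
\item $S_{T'}S_T=S_{T\cup T'}$ and $S_T(x\cdot y)=S_T(x)\cdot S_T(y)$.
\item $S_T$ commutes with the action of loops in $\Sigma$ missing the feet.
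\item For a single tube $a$, and a class $t$ having intersection number one
with its meridian, $(x,y)\mapsto S_ax+tS_ay$ is an isomorphism from
$HF(A,B)^2$ to $HF(A^a,B^a)$. Consequently $S_T\Theta=\Theta$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider one tube, with feet $p$ and $q$. Use the cylindrical setting, with
$J$ generic and split near the feet. Model the tube on a Riemann sphere with
coordinate $\zeta$, joined to $\Sigma$ by necks $\xi=\tau\zeta$ and
$\eta=\tau/\zeta$. Here $\xi,\eta$ are coordinates at $p,q$, and $\tau>0$ is
small. Identify $\C^*$ with $T^*S^1$. For the meridians take exact graphs
$m_i$, any two of which meet in an upper point $\theta^+$ and a lower point
$\theta^-$. Put $S(\x)=\x\times\theta^+$.

Call a class \emph{rigid} if it is a strip of index one, or a triangle or
continuation strip of index zero. Let $\psi'$ be a rigid class whose inputs
contain $\theta^+$, and let $\psi$ be its restriction to $\Sigma$. By the
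index formula, $\mu(\psi')$ is $\mu(\psi)$ or $\mu(\psi)+1$ according as the
output contains $\theta^+$ or $\theta^-$. If $\psi'$ has holomorphic
representatives as $\tau\to0$, then $\psi$ has a broken one. This leaves two
cases.

In the first, $\psi$ is a constant strip and $\psi'$ is one of the two bigons
from $\theta^+$ to $\theta^-$. These cancel, as in the Morse complex of a
circle.

In the second, $\psi$ is rigid and the output contains $\theta^+$. Let
$\Delta$ denote the strip or triangle. The neck-stretching theorem
(\cite[Appendix A]{Lip}, as applied in \cite[\S8]{Zem}) says the following.
\emph{For small $\tau$, the curves in the classes $\psi'$ over $\psi$
correspond bijectively, by gluing, to pairs $(u,v)$. Here $u$ is a
holomorphic representative of $\psi$, and
$v\colon\Delta\to\C\cup\{\infty\}$ is a holomorphic polygon with sides on the
$m_i$ and corners at the $\theta^+$. The poles and zeros of $v$ are the
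points, distinct for generic $J$, where $u$ passes through $p$ and $q$.}

We claim that for each $u$ these curves have total count equal to the sign of
$u$. Regard $\Delta$ as the unit disk and write $v=bv_0$, where $b$ is a
quotient of Blaschke products with the given zeros and poles. Then $v_0$ is a
polygon in $T^*S^1$ with moving boundary conditions $b^{-1}m_i$. These are
exact graphs, since $|b|=1$ on the boundary. Deform them to the stationary
conditions $m_i$, by rotating the corners back and interpolating linearly
between graphs. The Pin structure is invariant under rotation, and broken
polygons occur in cancelling pairs, one for each bigon. So the signed count
of the $v_0$ is unchanged. At the end it is one, given by the constant strip
or a small triangle.

To compare signs, view polygons as maps to symmetric products. Away from the
zeros and poles of $v$, the glued polygon converges to $(u,v)$ in
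$\Sym^g(\Sigma)\times\C^*$. Near a pole, two of its points $\xi_1,\xi_2$ lie
in the neck, and we use the chart $(\xi_1+\xi_2,\ \xi_1\xi_2/\tau)$. By the
maximum principle these coordinates converge to $(\xi(u),\ \xi(u)v)$, whose
second entry has neither zero nor pole. Zeros are treated in the same way.
Thus the glued polygon converges to a polygon over $u$ in a $\C^*$-bundle
over $\Sym^g(\Sigma)$. The vertical tangent bundle is trivialized by
$\zeta\partial_\zeta$. So the linearized operator converges to an extension
of that of $u$ by that of $v_0$. The Pin structures are products, so the
signs multiply. This proves the claim.

Hence $S$ is a chain map, is multiplicative, and commutes with changes of
$J$. Counting with weights gives (2). The two bigons have $t$-weights
differing by one, so $t(\x\times\theta^+)\equiv\pm\x\times\theta^-$ modulo
the image of $S$. This gives (3).

Now compare two almost complex structures which equal $J$ outside very small
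disks containing the feet, using an interpolation of the same kind. A class
counted by the continuation map on $\x\times\theta^+$ restricts to a class
$\psi$ of index at most zero with a broken $J$-holomorphic representative. So
$\psi$ is constant, and then so is the original class. Thus continuation
fixes $\x\times\theta^+$. This applies to several tubes, whatever the
relative sizes of their small parameters. Hence $S$ is independent of $\tau$,
and tubes may be attached one at a time in any order. Finally $S$ commutes
with changes of cut system, since it preserves products and $\Theta$.
\end{proof}

\subsection{Three model calculations}
Call $(B,C,D)$ \emph{standard} if it has a diagram which is a connected sum,
at $z$, of genus one diagrams $(\beta,\gamma,\delta)$ of the following kind:
any two of the curves are parallel or meet once, and $\gamma$ is parallel to
$\beta$ or to $\delta$. For a set $T$ of arcs in $B$, write $B_T$ for its
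exterior. Its boundary is $\Sigma^T$.

\begin{lemma}\label{lem:Models}\mbox{}
\begin{enumerate}
\item For a standard triple, $\Theta_{B,C}\cdot\Theta_{C,D}=\Theta_{B,D}$.
\item Let $a$ be a small boundary-parallel arc in $B$, and $t$ the longitude
of its tube. In the $\SpinC$ structure which is torsion on the boundary,
$\Theta_{B^a,B_a}\cdot\Theta_{B_a,B^a}\equiv t\Theta$ modulo the image of
$S_a$.
\item If $T$ consists of small boundary-parallel arcs, then
$x\mapsto S_T(x)\cdot\Theta_{B^T,B_T}$ is an isomorphism from $HF(A,B)$ to
$HF(A^T,B_T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Make parallel curves small Hamiltonian translates, bounding two thin bigons.
A curve crossing one of the bigons cuts it into two small triangles, one with
input $\theta^+$ and one with output $\theta^-$. Three parallel curves can be
placed to bound a small triangle with three upper vertices. Adding a non-zero
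thin periodic domain to any of these creates a negative multiplicity. A
disjoint union of small triangles has index zero and exactly one holomorphic
representative.

In (1), such a union is therefore the only non-negative class with $n_z=0$
joining the three top intersection points. As $\Theta_{B,D}$ is the only
generator in its degree, (1) follows. In (2), the same argument shows that
the product has the degree of $\Theta\times\theta^-$ and contains it with
coefficient $\pm1$. Now use Proposition~\ref{prop:Tubes}(3).

In (3), the triple is the connected sum of $(\alpha,\beta,\beta')$, where
$\beta'$ is a translate of $\beta$, with tori carrying two meridians and a
longitude. Small triangles give a bijection $\y\mapsto\y'$ between the
generators of the source and the target. Write $\x\geq\y$ if there is a
non-negative domain of index zero from $\x$ to $\y$. By admissibility this is
a partial order. A triangle counted from $\x$ to $\y'$ is the sum of the
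small triangles at $\y$, thin periodic domains, and a class
$\phi\in\pi_2(\x,\y)$ of index zero. Looking outside the thin regions shows
$\phi\geq0$, so $\x\geq\y$. If $\x=\y$, then $\phi=0$ and only the small
triangles remain. So the chain map is triangular, with diagonal entries
$\pm1$.
\end{proof}

\section{Naturality}\label{sec:Nat}

Fix a ball $O$ in a closed three-manifold $Y$, a point $z\in\partial O$, and
a $\SpinC$ structure. A Heegaard splitting $Y=A\cup B$ is \emph{based} if
$O\subset A$ and $O\cap\partial A$ is a disk about $z$. ``Rel $O$'' means
fixed near $O$.

\begin{theorem}\label{thm:Nat}
The groups $HF(A,B)$ of the based splittings of $Y$ are canonically
identified, compatibly with the action of $H_1(Y)$ and with diffeomorphisms
preserving $(O,z)$. A diffeomorphism isotopic to the identity rel $O$ acts
trivially on the resulting group $HF(Y)$.
\end{theorem}

\subsection{Tangles}
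Let $M$ be a three-manifold with connected boundary containing $z$. A
\emph{tangle} is a finite set $T$ of disjoint properly embedded arcs missing
$z$. Let $L$ be a link or graph in the interior of $M$. We call $T$
\emph{adapted} to $L$ if it misses $L$, and $M_T-\nd(L)$ is a compression
body with outer boundary $\partial M_T$. We call $T$ \emph{free} if it is
adapted to the empty link, that is, if $M_T$ is a handlebody. Adapted tangles
are free. A \emph{slide} is an isotopy of one arc in the exterior of the
others, during which its ends may travel over their tubes but not over $z$.

\begin{lemma}\label{lem:Tangles}\mbox{}
\begin{enumerate}
\item Every tangle missing $L$ extends to one adapted to $L$. The new arcs
can be chosen to miss finitely many given tangles.
\item If $T$ and the empty tangle are both adapted to $L$, then slides in
$M-L$ turn $T$ into a set of small boundary-parallel arcs.
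\end{enumerate}
\end{lemma}

\begin{proof}
For (1), build $M_T-\nd(L)$ on $\partial M_T$ using handles of positive
index. Add to $T$ the cores of the one-handles, with their ends moved to
$\partial M$ and in general position.

For (2), we use the theorem of Waldhausen and of Scharlemann and Thompson
\cite{Wal,ST}: a Heegaard surface of a compression body (possibly a
handlebody) which separates its outer boundary from its inner boundary is a
stabilization of a parallel copy of the outer boundary. This applies to the
frontier of a neighborhood of $\partial M\cup T$ in $M-\nd(L)$. Since two
spines of a compression body differ by slides~\cite{ST}, (2) follows.
\end{proof}

\subsection{The map of a free tangle}
Let $A$ and $B$ be any handlebodies bounded by $\Sigma$, and let $T$ be a
free tangle in $B$. Then $(A^T,B_T)$ is another splitting of $Y_{AB}$. In
particular $(B^T,B_T)$ splits the double of $B$, which is
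$\#^g(S^1\times S^2)$. Define
$$\Psi_T\colon HF(A,B)\longrightarrow HF(A^T,B_T),\qquad
\Psi_T(x)=S_T(x)\cdot\Theta_{B^T,B_T}.$$

We can suppress $\SpinC$ structures, for the following reason. An expression
$S_T(x)\cdot\Theta$ describes a cobordism: attach the one-handles of $T$,
then the four-manifold of the triple, and fill the boundary component
carrying $\Theta$ with a one-handlebody. For $\Psi_T$ this is a product, by
Lemma~\ref{lem:Tangles}(2). By the same lemma, every such cobordism below has
the form $(A\times[0,1])\cup Z$ with $Z$ a four-dimensional one-handlebody.
Since $H^2(Z,\partial Z)=0$, a $\SpinC$ structure is determined by its
restriction to $(A\times[0,1])\cup\partial Z$. The two sides of each identity
share this subspace, so their $\SpinC$ structures correspond unambiguously.

\begin{prop}\label{prop:Key}
The map $\Psi_T$ is a relatively graded isomorphism commuting with
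$H_1(Y_{AB})$. It is unchanged by slides, when the surfaces are identified by
the accompanying ambient isotopy. If $Y_{BC}\cong\#^k(S^1\times S^2)$ and $T$
is free in $C$, then
\begin{equation}\label{eq:Key}
\Psi_T(x\cdot\Theta_{B,C})=S_T(x)\cdot\Theta_{B^T,C_T}.
\end{equation}
If $T\subset T'$ are free in $B$, then
\begin{equation}\label{eq:Compose}
\Psi_{T'-T}\,\Psi_T=\Psi_{T'}.
\end{equation}
\end{prop}

\begin{proof}
A slide of $a\in T$ extends to an isotopy of $B_{T-a}$, ending in a
diffeomorphism $f$. By Proposition~\ref{prop:Surface}, $f$ acts trivially on
$HF(A^{T-a},B^{T-a})$. Since $\Psi_T(x)=S_a(S_{T-a}x)\cdot\Theta$, the map
for the new tangle is $f_*\Psi_T$. Lemmas~\ref{lem:Tangles}(2)
and~\ref{lem:Models}(3) now show that $\Psi_T$ is an isomorphism. It commutes
with $H_1$ by Lemma~\ref{lem:HOne} and Proposition~\ref{prop:Tubes}(2).

Applied to the pair $(B,C)$, this shows that
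$\Psi_T(\Theta_{B,C})=\Theta_{B^T,C_T}$. Therefore
\begin{align*}
\Psi_T(x\cdot\Theta_{B,C})
&=\bigl(S_T(x)\cdot S_T(\Theta_{B,C})\bigr)\cdot\Theta_{C^T,C_T}\\
&=S_T(x)\cdot\Psi_T(\Theta_{B,C})=S_T(x)\cdot\Theta_{B^T,C_T}.
\end{align*}
Associativity applies because, after slides, the quadruple is a connected sum
of $(A,B,C,C)$ with tori carrying three meridians and a longitude. Finally,
\eqref{eq:Key} gives
$$\Psi_{T'-T}\bigl(S_T(x)\cdot\Theta_{B^T,B_T}\bigr)
=S_{T'-T}S_T(x)\cdot\Theta_{B^{T'},B_{T'}}=\Psi_{T'}(x).\qedhere$$
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Nat}}
Let $M=Y-\operatorname{int}O$. A free tangle $T$ in $M$ gives a based
splitting $(O^T,M_T)$, where $O^T$ is a regular neighborhood of $O\cup T$,
not thickened near $z$. We call $T$ a \emph{spine} of this splitting. Collars
identify the boundaries of two such neighborhoods uniquely up to isotopy. So
$HF(T)=HF(O^T,M_T)$ is well defined, by Proposition~\ref{prop:Surface}.

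Let a finite set of free tangles span a simplex if its union is a tangle. By
Lemma~\ref{lem:Tangles}(1), any finitely many tangles are disjoint from some
free tangle, which serves as a cone point. To an edge $(T_1,T_2)$ assign
$$\Psi_{T-T_2}^{-1}\,\Psi_{T-T_1}\colon HF(T_1)\longrightarrow HF(T_2),$$
where $T\supset T_1\cup T_2$ is free. By~\eqref{eq:Compose}, enlarging $T$
does not change this map. Given two choices $T$ and $T'$, take a third choice
$T''$ whose new arcs miss both. Then $T\cup T''$ and $T'\cup T''$ extend to
free tangles, so all three give the same map. These maps commute around a
two-simplex, since one $T$ serves for all its edges. By
Lemma~\ref{lem:Cone}, the groups $HF(T)$ are canonically identified with a
single group $HF(Y)$.

Every based splitting $(A,B)$ has a spine, and we check that its choice does
not matter. Two spines $T_1,T_2$ differ by slides inside $A$. Any tangle
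missing $T_1$ can be pushed into $B$, with its ends in the disk
$O\cap\partial A$. So there are such tangles $T_0\subset T$, with $T_0$ free
in $M$ and $T$ free in $B$. The identification of $HF(A,B)$ with $HF(T_0)$
given by $T_i$ is
$$\Psi_{T_i\cup(T-T_0)}^{-1}\,\Psi_T.$$
The right factor does not involve $T_i$, and the left factor is unchanged by
slides.

The construction commutes with diffeomorphisms and with $H_1(Y)$. A
diffeomorphism isotopic to the identity rel $O$ is a product of
diffeomorphisms supported in small balls in the interior of $M$. Each of
these is the identity on $O^T$ for some free $T$, and so acts trivially. \qed

\section{Maps associated to handles}\label{sec:Handles}

All handles are attached away from $O$. Once shown to be independent of
choices, each map below is automatically natural under diffeomorphisms.

\subsection{Framed links}
Let $L\subset M$ be a framed link, $W(L)$ the trace of surgery on it, and
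$\spinc\in\SpinC(W(L))$. Choose $T$ adapted to $L$, and put $A=O^T$, $B=M_T$
and $C=B(L)$. The components of $L$ are cores of distinct solid torus
summands of $B$. So $C$ is a handlebody, and the trace $Z$ of the surgery on
$B$ is a one-handlebody with boundary $Y_{BC}$. We have
$W(L)=(A\times[0,1])\cup Z$, and $X_{ABC}$ is a neighborhood of
$(A\times[0,1])\cup\partial Z$. Using the restriction of $\spinc$, define
$$F_L\colon HF(Y)\longrightarrow HF(Y(L)),\qquad F_L(x)=x\cdot\Theta_{B,C}.$$

\begin{prop}\label{prop:Links}
The map $F_L$ is independent of $T$, and is unchanged by handleslides among
the components of $L$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:Tangles}(1), any two adapted tangles are joined by a chain
of inclusions. So let $T$ and $T\cup R$ be adapted. By
Lemma~\ref{lem:Tangles}(2) the triple $(B^R,B_R,C_R)$ is standard. Hence, by
Lemma~\ref{lem:Models}(1) and~\eqref{eq:Key},
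$$\Psi_R(x)\cdot\Theta_{B_R,C_R}=S_R(x)\cdot\Theta_{B^R,C_R}
=\Psi_R(x\cdot\Theta_{B,C}).$$

Suppose $L'$ is obtained by a handleslide along an arc $\sigma$. Choose $T$
adapted to the graph $L\cup\sigma$. It is then adapted to both $L$ and $L'$.
The diffeomorphism $W(L)\cong W(L')$ is the identity on $A\times[0,1]$, and
it identifies $B(L)$ with $B(L')$ rel boundary. So both maps are
multiplication by the same element.
\end{proof}

\subsection{Handles of index one and three}
Let $Y(P)$ result from attaching a one-handle along a pair of balls $P$.
Choose a free tangle $T$ missing $P$, with splitting $(A,B)$. Add an arc $b$
which runs once straight through the new $S^2\times[0,1]$. Removing $P$ and
$\nd(b)$ from $B$ only dents it in two places. So $T\cup b$ is free in
$Y(P)$, with splitting $(A^b,B^b)$. Define
$$G_P=S_b\colon HF(Y)\longrightarrow HF(Y(P)).$$

Next let $Q\subset Y'$ be a non-separating sphere, and let $Y$ result from
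attaching a three-handle along it. Then $Y'=Y(P)$, with belt sphere $Q$.
Choose $t\in H_1(Y')$ with $t\cdot Q=1$. For a $\SpinC$ structure extending
over the handle, Proposition~\ref{prop:Tubes}(3) lets us define
$$E_Q\colon HF(Y')\longrightarrow HF(Y),\qquad
E_Q\bigl(G_Px+(-1)^{|y|}\,t\,G_Py\bigr)=y.$$
The sign makes $E_Q$ commute with connecting homomorphisms.

\begin{prop}\label{prop:OneThree}
The maps $G_P$ and $E_Q$ are independent of the choices. The maps for two
disjoint one-handles commute. So do those for two disjoint three-handles
whose spheres together are non-separating.
\end{prop}

\begin{proof}
If $T'\supset T\cup b$ is free in $Y(P)$, the image of $S_b(x)$ in $HF(T')$
is $S_{T'-T}(x)\cdot\Theta$. This expression does not single out $b$. So two
disjoint choices of $b$ give the same map, and any two choices are disjoint
from a third. If $T$ is enlarged to $T\cup R$, then
$$S_b\Psi_R(x)=S_bS_R(x)\cdot S_b\Theta=\Psi_RS_b(x).$$
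Thus $G_P$ is well defined. Two such maps commute because
$S_bS_{b'}=S_{b'}S_b$.

Two choices of $t$ differ by a class from $Y$, which preserves the image of
$G_P$. So $E_Q$ is well defined. For two spheres, choose dual classes
$t_1,t_2$. Then
$$HF(Y')=\bigoplus_{i,j\in\{0,1\}}t_1^it_2^j\,G_{P_1}G_{P_2}HF(Y),$$
and both composites are the projection to the summand $i=j=1$.
\end{proof}

These are the handle maps of~\cite{OS4}. For links this is the definition.
For the other handles, put both feet of $b$ beside $z$. The last paragraph of
the proof of Proposition~\ref{prop:Tubes} then allows a long connected sum
neck to be used. The maps become $\x\mapsto\x\times\theta^+$ and the
projection $\x\times\theta^-\mapsto\x$.

\subsection{Cancelling pairs}

\begin{lemma}\label{lem:Cancel}
Create a standard cancelling pair of handles in a small ball missing $L$, and
let $K$ be the attaching circle of its two-handle. If the other handle is a
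one-handle $P$, then $F_{L\cup K}G_P=F_L$. If it is a three-handle $Q$, then
$E_QF_{L\cup K}=F_L$.
\end{lemma}

\begin{proof}
Choose $T$ adapted to $L$ and missing the ball, with $A,B,C$ as above. The
diffeomorphism given by the cancellation is the identity on $A$.

In the first case, let $b$ travel to the ball, run once parallel to $K$, and
return the same way. Then $T\cup b$ is adapted to $L\cup K$. Surgery turns
$B^b$ into the exterior $C_b$ of an arc in $C$. By~\eqref{eq:Key},
$$F_{L\cup K}G_P(x)=S_b(x)\cdot\Theta_{B^b,C_b}=\Psi_b(F_Lx).$$

In the second case $K$ is a zero-framed unknot. Let $a$ be a
boundary-parallel arc passing once through its spanning disk, so that
$T\cup a$ is adapted to $L\cup K$. Surgery turns $B_a$ into $C^a$, and the
triple $(B_a,C_a,C^a)$ is standard. With $y=F_Lx$, we get
\begin{align*}
F_{L\cup K}(x)&=\Psi_a(x)\cdot\Theta_{B_a,C_a}\cdot\Theta_{C_a,C^a}
=\Psi_a(y)\cdot\Theta_{C_a,C^a}\\
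&=S_a(y)\cdot\bigl(\Theta_{C^a,C_a}\cdot\Theta_{C_a,C^a}\bigr).
\end{align*}
By Lemmas~\ref{lem:Models}(2) and~\ref{lem:HOne}, this equals
$(-1)^{|y|}tS_a(y)$ modulo the image of $S_a$. Since $a$ crosses $Q$ once,
$S_a$ is the one-handle map in the definition of $E_Q$. So $E_Q$ sends this
element to $y$.
\end{proof}

\subsection{Independence of the handle decomposition}
Choose balls $O_i\subset Y_i$ and a framed arc $\lambda$ joining them, that
is, an embedded $O\times[0,1]$ in $W$. Decompose $W$ away from $\lambda$ as
follows. Attach one-handles to $Y_1$ one at a time, obtaining a level $N$.
Attach two-handles along a link $L\subset N$, and then three-handles one at a
time. Finally identify the last level with $Y_2$. Let $G$ be the composite of
the one-handle maps, and $E$ that of the three-handle maps and the final
identification. Set
$$F_{W,\spinc,\lambda}(\omega\otimes x)
=E\,F_L(\widetilde\omega\,Gx),$$
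where $\widetilde\omega\in\Lambda^*H_1(N)$ lifts
$\omega\in\Lambda^*(H_1(W)/\Tors)$. The lift does not matter. Indeed
$H_1(W)=H_1(X_{ABC})$, so Lemma~\ref{lem:HOne} gives $F_L(hy)=0$ whenever $h$
is torsion in $H_1(W)$.

\begin{prop}\label{prop:Cerf}
The map $F_{W,\spinc,\lambda}$ is independent of the decomposition, and is
natural under diffeomorphisms of $(W,\spinc,\lambda)$.
\end{prop}

\begin{proof}
By one-parameter Cerf theory (\cite{Cerf,Kirby}; see \cite[\S8]{Juh} for
cobordisms with a product side boundary), such decompositions exist and any
two are related by the following moves:
\begin{enumerate}
\item an isotopy rel $O$ of an attaching map in its level, or of the final
identification;
\item interchanging consecutive one-handles, or three-handles, with disjoint
attaching regions;
\item a handleslide within $L$;
\item creating or removing a standard cancelling pair, of indices $(1,2)$ or
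$(2,3)$, in a small ball disjoint from the other handles.
\end{enumerate}
In each move the later handles are transported by the induced
diffeomorphism. Slides of one- and three-handles are cases of (1), since
these handles are attached one at a time.

Invariance under (1) follows from Theorem~\ref{thm:Nat} and the naturality of
the handle maps. Moves (2), (3) and (4) are covered by
Proposition~\ref{prop:OneThree}, Proposition~\ref{prop:Links} and
Lemma~\ref{lem:Cancel}. When (4) adds a one-handle $P$, take
$\widetilde\omega$ from the old level $N$, so that it commutes with $G_P$.
Naturality follows by transporting a decomposition.
\end{proof}

\begin{remark}\label{rmk:Signs}
When $b_1(Y)>0$, the integral groups depend on an orientation system. The one
named in~\cite{OS4} is characterized by twisted $HF^\infty$ in torsion
$\SpinC$ structures \cite[Theorem 10.12]{OS2}. Its agreement with the Lie
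group system is expected in~\cite{AM}, and we do not prove it
unconditionally. It does follow, in those $\SpinC$ structures, from what the
definition of the maps in~\cite{OS4} presupposes. Indeed, another convention
differs from ours by characters $\chi\colon H_2(Y)\to\{\pm1\}$. If one-handle
maps are to be chain maps, $\chi$ is trivial on spheres on which $c_1$
vanishes. If the convention extends coherently to the triangles for links,
the value of $\chi$ on a connected surface is unchanged by surgery in its
complement. Such a surgery makes the surface homologous to a sphere, so
$\chi=1$.
\end{remark}

\section{Moving the basepoint}\label{sec:Base}

It remains to remove $O$ and $\lambda$. We do this with a second basepoint,
using the stabilization of \cite[\S6]{OSL}.

\begin{prop}\label{prop:Push}
A diffeomorphism $f$ of $(\Sigma,z)$ which is isotopic to the identity of
$\Sigma$ acts trivially on $HF^\circ(A,B)$ for $\circ\in\{-,\infty,+\}$.
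\end{prop}

\begin{proof}
After an isotopy rel $z$, the map $f$ pushes $z$ around a loop. Choose a
point $w$ off the support of this push, so that $f$ is isotopic to the
identity rel $w$. Consider systems of $g+1$ curves cutting $\Sigma$ into two
planar pieces, containing $z$ and $w$ respectively. They define modules
$CF^-(z,w)$ over $\Z[U,V]$, where $V$ records $n_w$ \cite[\S4]{OSL}.

We first check the signs. We have $\partial^2=\pm(d(\alpha)-d(\beta))$, where
$d(\alpha)$ counts boundary degenerations of index two. Their domains are the
two pieces of $\Sigma-\alpha$. For a standard handleslide pair
$(\alpha,\alpha')$, the strips of index one leaving the top generator miss
both basepoints, for degree reasons. They cancel by the same local
calculation as in (F3), so $d(\alpha)=d(\alpha')$. Handleslides turn any
$\alpha$ into an ordinary cut system together with a small circle about $w$,
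and all such systems are diffeomorphic. Hence $d$ is independent of $\alpha$,
and $\partial^2=0$. The small disk contributes $\pm V$, so by symmetry
$d=\pm(U+V)$. Weighting strips by the intersection of their $\alpha$-boundary
with a path from $z$ to $w$ therefore gives a null-homotopy of $U-V$.

Triangle maps, associativity and the handleslide isomorphisms hold with two
basepoints (\cite[\S4]{OSL}; see \cite[\S4]{Zem} for admissibility), again
with the same local signs. So the proof of Proposition~\ref{prop:Surface}
gives a group $HF^-(A,B;z,w)$ on which $f$ acts. Define $CF^\infty(z,w)$ by
inverting $UV$, and $CF^+(z,w)$ as the quotient.

Given a diagram based at $z$, add two small circles about $w$ meeting in
$\theta^\pm$. This is the situation of Proposition~\ref{prop:Tubes}, with the
neck at $\zeta=\infty$ replaced by the point $w$. Each pole now adds two to
the index, so rigid classes with upper inputs have no poles. The same proof
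shows that $S(\x)=\x\times\theta^+$ is a multiplicative chain map
$CF^-(z)\to CF^-(z,w)$, independent of analytic choices.

A strip from $\x\times\theta^-$ to $\y\times\theta^+$ restricting to $\phi$
has index $\mu(\phi)+2n_w-1$. If it is counted by $\partial$ and has $n_w>0$,
then $\phi$ is constant and the strip is the bigon containing $w$. The
quotient $CF^-(z,w)/S(CF^-(z))$ is therefore the cone of a map
$$CF^-(z)[V]\,\theta^-\longrightarrow V\cdot CF^-(z)[V]\,\theta^+$$
which is $\pm V$ plus terms of lower order in $V$. This map is bijective, so
$S$ is an isomorphism on $HF^-$. It thus preserves $\Theta$, and commutes
with changes of cut system. It is an isomorphism on $HF^\infty$ because $U=V$
on homology, and on $HF^+$ by the five lemma.

Exchanging the roles of $z$ and $w$, we obtain isomorphisms
$$HF^\circ(A,B;z)\longrightarrow HF^\circ(A,B;z,w)\longleftarrow
HF^\circ(A,B;w)$$
commuting with $f$. On the last group $f$ acts trivially, by
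Proposition~\ref{prop:Surface}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
The space of parametrized balls $O\subset Y$ is homotopy equivalent to the
oriented frame bundle of $Y$. By isotopy extension and
Theorem~\ref{thm:Nat}, the groups $HF(Y)$ form a local system over it, up to
sign. The fundamental group of the unit tangent bundle of a Heegaard surface
maps onto that of the frame bundle. So every monodromy is induced by a
diffeomorphism which preserves a based splitting and is isotopic to the
identity on its surface. By Proposition~\ref{prop:Push}, it is trivial on
$HF^-$, $HF^\infty$ and $HF^+$. These groups are therefore independent of
$O$. A loop of frames at $z$ is realized by rotation about $z$, which also
acts trivially on $\widehat{HF}$, by Proposition~\ref{prop:Surface}. So
$\widehat{HF}$ depends only on $(Y,z)$.

Moving the ends of $\lambda$ is accounted for by the naturality in
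Proposition~\ref{prop:Cerf}. Homotopic arcs in $W$ are isotopic, and
$\pi_1(N)\to\pi_1(W)$ is onto. So two framed arcs with the same ends differ,
up to isotopy, by inserting a loop of frames at the level $N$. This inserts
the monodromy of the loop between $G$ and $F_L$. We have just seen that the
monodromy is trivial on $HF^-$, $HF^\infty$ and $HF^+$, and also on
$\widehat{HF}$ if only the framing changes. The theorem now follows from
Proposition~\ref{prop:Cerf}, since each handle map is $\Z[U]$-linear and
commutes with both exact sequences.
\end{proof}

\end{document}
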